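\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Exact synthesis of two-mode $N$-photon interference patterns at any success probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent light and coincidence counting can imitate any two-mode $N$-photon interference pattern, but with a success probability that falls exponentially with $N$. We prove that this loss can be removed. With linear optics, photon counting, and one step of feed-forward, a coherent pulse of $O[N^2\ln(1/\epsilon)]$ photons reproduces exactly the statistics of any two-mode $N$-photon phase measurement, apart from a heralded, phase-independent failure probability $\epsilon\le 1/2$. We determine the required photon number, up to universal constants, for every success probability between $e^{-N}$ and 1. No quantum measurement scales better, and without feed-forward the factor $N^2$ above becomes $N^3$. With three modes, exact linear-optical synthesis can fail already for two photons.
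\end{abstract}

\maketitle

Fringes that oscillate $N$ times faster than those of an ordinary interferometer were first associated with entangled $N$-photon states \cite{Boto}. It was then found that laser light gives the same fringes if the entangled state is projected out at the detectors \cite{Resch,Kothe}. Shabbir, Swillo, and Bj\"ork \cite{SSB} extended this to every two-mode $N$-photon interference pattern, with no loss of visibility. Their success probability falls exponentially with $N$, and they singled out success probability as the feature that separates classical from quantum interference. This leaves the question of how much of it classical light really has to give up.

Partial answers are known. Parity detection \cite{Gao} and binned homodyne detection \cite{Distante} narrow the fringes without post-selection. In the latter case, the number of fringes at fixed visibility was found numerically to grow as $\sqrt{\mu}$, where $\mu$ is the mean photon number. These schemes do not give a prescribed shape, however, and a homodyne fringe is never completely dark. Recently, Wildfeuer \cite{Wildfeuer} found that the smallest width of a rare peak of height $P$ made with coherent light scales as $[\mu\ln(1/P)]^{-1/2}$. He attains this scaling with abstract projectors, and notes that no simple optical realization of them is known. Here we find, up to constant factors, the trade-off between photon number and success probability for exact synthesis of arbitrary patterns. We show that it is attained with beam splitters, wave plates, polarizers, and photon counters, and that the success probability can be brought arbitrarily close to one.

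Let a state of at most $N$ photons in two polarization modes undergo the phase shift $\hat U(\phi)=\exp[-i\phi(\hat n_H-\hat n_V)/2]$ and then any measurement with finitely many outcomes $k$. The outcome probabilities $f_k(\phi)$ are trigonometric polynomials with
\begin{equation}
\deg f_k\le N,\qquad f_k\ge0,\qquad \sum_k f_k=1 .
\label{target}
\end{equation}
We call any such family an $N$-photon experiment. A receiver is given instead the coherent state
\begin{equation}
\ket{\psi_\phi}=\hat U(\phi)\ket{\alpha,\alpha},\qquad \mu=2|\alpha|^2 ,
\end{equation}
and is not told $\phi$. It \textit{reproduces the experiment with efficiency} $\eta$ if it reports $k$ with probability
\begin{equation}
P_k(\phi)=\eta f_k(\phi)
\label{task}
\end{equation}
for all $k$ and $\phi$, and reports failure otherwise. The successful runs then have exactly the statistics of the quantum experiment, including its dark fringes and any post-selected rare events.

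We distinguish three kinds of receiver. A \textit{general} receiver is any quantum measurement. A \textit{feed-forward} receiver uses finitely many stages of passive linear optics, vacuum ancillas, and ideal photon counters, with settings that may depend on earlier counts. A \textit{preset} receiver uses the same components, but all settings are chosen, possibly at random, before any count is seen. Random numbers and classical processing of the counts are free. Let $\mu_{\rm gen}\le\mu_{\rm ff}\le\mu_{\rm pre}$ be the infimum, for each kind, of the $\mu$ with which every $N$-photon experiment can be reproduced with efficiency $\eta$.

Our main result is that for all $N\ge1$ and $e^{-N}\le\eta<1$, with $\Lambda=\ln[1/(1-\eta)]$,
\begin{eqnarray}
\mu_{\rm gen}\asymp\mu_{\rm ff}&\asymp&\frac{N^2}{\ln(1+1/\Lambda)},\label{mainff}\\
\mu_{\rm pre}&\asymp&\frac{N^2}{\ln[1+1/(N\Lambda)]}.\label{mainpre}
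\end{eqnarray}
Here $\asymp$ means that the ratio of the two sides lies between positive constants independent of $N$ and $\eta$. The cost does not depend on the number of outcomes, and a single feed-forward step suffices. For $\eta\ge1/2$ the two laws read $N^2\Lambda$ and $N^3\Lambda$. For small $\eta$, Eq.~(\ref{mainff}) says that $\ln(1/\eta)$ is of order $N^2/\mu$.

Our only optical building block is the arm used in \cite{SSB}: a retarder $\theta$, a polarizer at angle $\varrho$, and a counter. If a share $\mu'$ of the pulse is sent to it, its count is Poissonian with mean
\begin{equation}
\lambda(\phi)=\frac{\mu'}{2}\left[1+\sin2\varrho\,\cos(\phi-\theta)\right],
\label{arm}
\end{equation}
independently of all other arms. Thus any non-negative sinusoid $\lambda$ can be realized at the cost of $2\overline{\lambda}$ photons, where the bar denotes the average over $\phi$. Unused light is discarded.

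We first solve a local problem. Let $g\not\equiv0$ be a trigonometric polynomial of degree at most $n$, with $0\le g<1$. Let $y$ be a guess of the phase, and put
\begin{equation}
u=\phi-y,\qquad v=1-\cos u .
\end{equation}
We also fix an integer $1\le L\le n$, which will trade photons against efficiency. By the Fej\'er--Riesz theorem, $g(\phi)=|p(e^{iu})|^2$ for a polynomial $p$ whose roots $z_j$ lie in the closed unit disc. Adding roots at the origin, we make its degree exactly $n$. Since $|p(1)|<1$, there is a real $r>1$ with $|p(r)|=e^{L-1}$. We normalize the factors of $p$ at this point. With $d_j=|r-z_j|$ in increasing order,
\begin{equation}
g=e^{2(L-1)}\prod_{j=1}^n\lambda_j,\qquad
\lambda_j(u)=\frac{|e^{iu}-z_j|^2}{d_j^2}.
\label{factors}
\end{equation}
Expanding the square gives $\lambda_j(u)=\lambda_j(0)+x_j$, where
\begin{equation}
\begin{split}
&x_j=a_j\sin u+b_jv,\qquad \beta_j=2/d_j^2,\\
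&a_j=-\beta_j\,{\rm Im}\,z_j,\qquad b_j=\beta_j\,{\rm Re}\,z_j .
\end{split}
\label{xab}
\end{equation}
The reason for this normalization is that the roots cannot crowd around $r$, whatever the pattern. One has (see Supplementary Material)
\begin{equation}
d_j\ge\frac{j+L-1}{en},\qquad \Big|\sum_j a_j\Big|\le 2n .
\label{roots}
\end{equation}

Asking for exactly one count in an arm of mean $\lambda_j$ gives the factor $\lambda_je^{-\lambda_j}\le1/e$. This is why coincidence detection is exponentially inefficient. Simply retrying a failed arm would spoil the shape, because the chance of needing a retry depends on $\phi$. Our remedy is to pair each \textit{root arm}, of mean $\lambda_j$, with a \textit{guard arm} of mean $4\beta_jv$, which is dark when the guess is correct. The pair costs at most $10\beta_j$ photons. In the Supplementary Material we give a rule that turns its two counts into one of the verdicts ``pass,'' ``block,'' and ``undecided,'' such that for every $\phi$
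\begin{equation}
\begin{split}
&P({\rm pass})=e^{-1}\lambda_j\,e^{-x_j-4\beta_jv},\\
&P({\rm undecided})=q\equiv1-e^{-1}.
\end{split}
\label{gate}
\end{equation}
Since $q$ does not depend on $\phi$, retrying no longer distorts anything. We run $R_j$ copies of the pair in parallel and take the first verdict, in a fixed order, that is not ``undecided.'' Root $j$ then passes with probability $(1-q^{R_j})\lambda_j\exp(-x_j-4\beta_jv)$.

Distant roots need little light, so they can be given many copies. For $\nu=1,2,\ldots$ we choose
\begin{equation}
R_j=3\nu\quad\mbox{if}\quad 2^{\nu-1}L\le j+L-1<2^\nu L .
\end{equation}
Block $\nu$ contains at most $2^{\nu-1}L$ roots. By Eq.~(\ref{roots}) and $2e^2<15$, their $\beta_j$ sum to at most $15\cdot2^{1-\nu}n^2/L$. Hence
\begin{equation}
\sum_j\beta_j\le\frac{30n^2}{L},\qquad \sum_jR_j\beta_j\le\frac{180n^2}{L}.
\label{sums}
\end{equation}
The product $Q=\prod_j(1-q^{R_j})$ depends only on $n$ and $L$. Since $q^3<0.253$, it obeys
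\begin{equation}
\begin{split}
\ln\frac1Q&\le\sum_{\nu\ge1}\frac{2^{\nu-1}Lq^{3\nu}}{1-q^3}\\
&=\frac{Lq^3}{(1-q^3)(1-2q^3)}<L\ln2 .
\end{split}
\label{Q}
\end{equation}
For $L=1$, all $n$ roots together thus lose less than a factor of two through undecided verdicts.

All roots pass with probability $Qe^{-2(L-1)}g\,e^{-A\sin u-Cv}$, where $A=\sum a_j$ and $C=\sum(b_j+4\beta_j)$. As $|b_j|\le\beta_j$, we have $0\le C\le150n^2/L$. To make the envelope the same for every pattern and every guess, we add one \textit{veto arm} of mean
\begin{equation}
\lambda_{\rm v}=\frac L5-A\sin u+(D-C)v,\qquad D=\frac{160n^2}{L}.
\end{equation}
This is a legitimate mean, because $v\ge\frac12\sin^2u$ and $|A|\le2n$ give $\lambda_{\rm v}\ge(L-5n|\sin u|)^2/(5L)$. The arm costs at most $321n^2/L$ photons. We accept if all roots pass and the veto arm is silent, so that
\begin{equation}
P({\rm accept})=\gamma\,g(\phi)\,e^{-Dv},\qquad \gamma=Qe^{2-11L/5}.
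\label{local}
\end{equation}
The total cost is at most $2121n^2/L$. Equation (\ref{local}) holds for all $\phi$, however poor the guess, and $\gamma$ and $D$ depend on neither $g$ nor $y$.

Next, we treat all the outcomes of an experiment together. Let $L\le N$, put $M=\lfloor N/L\rfloor+1$, and introduce the Fej\'er window and the weights
\begin{equation}
\begin{split}
w(u)&=\Big|\frac1M\sum_{l=0}^{M-1}e^{ilu}\Big|^2,\\
\omega_k(y)&=M\,\overline{f_k(\phi)w(\phi-y)} .
\end{split}
\end{equation}
The weights sum to one because $\overline w=1/M$. The product $f_kw$ is the squared modulus of a polynomial with at most $N+M$ terms, so the Cauchy--Schwarz inequality gives $f_kw\le(N+M)\omega_k/M$. For $\omega_k>0$ it follows that
\begin{equation}
g=\frac{f_k(\phi)\,w(\phi-y)}{(L+1)\,\omega_k(y)}<1,
\end{equation}
and $g$ has degree at most $2N$. (If $\omega_k=0$, then $f_k\equiv0$.) We draw $k$ with probability $\omega_k(y)$, set the arms for this $g$ with $n=2N$, and report $k$ on acceptance. The weight cancels. At a cost of at most $8484N^2/L$ photons we obtain
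\begin{equation}
P(k\,|\,y)=\Gamma f_k(\phi)\,W(\phi-y),
\label{conditional}
\end{equation}
where $W=we^{-Dv}$ and, by Eq.~(\ref{Q}),
\begin{equation}
\Gamma=\frac{\gamma}{L+1}\ge\frac15e^{-4(L-1)}.
\end{equation}
From $1-\cos lu\le l^2v$ for integer $l$ we get $1-w\le(M^2-1)v/6\le N^2v/L$. Since $D=640N^2/L$,
\begin{equation}
W\ge1-D'v,\qquad D'=641N^2/L .
\label{window}
\end{equation}

Finally, we remove the envelope. If the error $u$ of the guess has a distribution that does not depend on $\phi$, then averaging Eq.~(\ref{conditional}) over $y$ gives precisely Eq.~(\ref{task}), with the constant efficiency $\eta_0=\Gamma\av W$.

A preset receiver draws $y$ uniformly. By Eq.~(\ref{window}), $W\ge1/2$ for $|u|\le1/\sqrt{D'}$, so $\av W\ge1/(160N)$ and
\begin{equation}
\mu\le\frac{8484N^2}{L},\qquad \eta_0\ge\frac{e^{-4(L-1)}}{800N}.
\label{unitpre}
\end{equation}

A feed-forward receiver measures its guess. It draws an angle $\vartheta$ uniformly and records counts $c_\pm$ and $s_\pm$ in four arms of means $m[1\pm\cos(\phi-\vartheta)]$ and $m[1\pm\sin(\phi-\vartheta)]$, at a cost of $8m$ photons. It then forms
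\begin{equation}
Z=\frac{e^{i\vartheta}}{2m}\left[c_+-c_-+i(s_+-s_-)\right]
\end{equation}
and sets $y=\arg Z$, or $y=\vartheta$ if $Z=0$. The counts determine $y-\vartheta$, and they depend on $\phi$ only through the uniformly distributed $\phi-\vartheta$. The distribution of $u$ is therefore independent of $\phi$. Moreover, $\av{|Z-e^{i\phi}|^2}=1/m$. No point of the unit circle is closer to $Z$ than $e^{iy}$, so $v=\frac12|e^{iy}-e^{i\phi}|^2\le2|Z-e^{i\phi}|^2$. The choice $m=4D'$ then gives $\av W\ge1/2$, and
\begin{equation}
\mu\le\frac{3\times10^4N^2}{L},\qquad \eta_0\ge\frac{e^{-4(L-1)}}{10}.
\label{unitff}
\end{equation}

Because $\eta_0$ is independent of $\phi$, these complete units can be repeated as well. Running $R$ of them in parallel and reporting the first success gives Eq.~(\ref{task}) with efficiency $1-(1-\eta_0)^R$, still with one feed-forward step. Surplus efficiency is removed by discarding runs at random. With $L=1$ this proves the right-hand inequality in
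\begin{equation}
\frac{8}{\pi^2}N^2\Lambda\le\mu_{\rm gen}\le\mu_{\rm ff}\le3\times10^4N^2\lceil10\Lambda\rceil .
\label{explicit}
\end{equation}
If the light is instead drawn from a continuous beam until the first success, an exact sample is obtained with probability one, using at most $3\times10^5N^2$ photons on average. The choice of $L$ for small $\eta$ and the matching lower bounds are given in the Supplementary Material, which completes the proof of Eqs.~(\ref{mainff}) and (\ref{mainpre}).

Several ingredients come from earlier work. The use of one arm per root is due to Hofmann \cite{Hofmann} and was developed in \cite{Sun,Resch,Kothe,SSB}. Van Enk \cite{vanEnk} excluded phases by counts in dark ports, and showed that feedback improves the unambiguous discrimination of finitely many phases. Repeating a trial until it is decisive goes back to von Neumann \cite{vN}. Exact sampling from a function of an unknown parameter is known as a Bernoulli factory \cite{KO}. Dale, Jennings, and Rudolph \cite{DJR} showed that single-qubit measurements allow such a function to have isolated zeros, given an unlimited supply of qubits. With entangling gates, copies of a state can also replace applications of a unitary, approximately at quadratic cost \cite{LMR}, or exactly with heralded failure \cite{BBK}. What we add is exact synthesis at the optimal scaling without such gates. It rests on the guarded arm, Eq.~(\ref{gate}), and on the allocation of light permitted by Eq.~(\ref{roots}).

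As an example, consider the NOON experiment
\begin{equation}
f_\pm(\phi)=\tfrac12(1\pm\cos N\phi).
\label{noon}
\end{equation}
The coincidence method with equal splitting uses $N\ge2$ arms of means $(\mu/N)\sin^2(\phi/2-\pi j/N)$. One photon is found in each with probability
\begin{equation}
4\left(\frac{\mu}{4N}\right)^Ne^{-\mu/2}f_-(\phi)\le4(2e)^{-N}f_-(\phi).
\end{equation}
For $N=60$, the largest value in \cite{SSB}, the prefactor is about $3\times10^{-44}$ at the best intensity. (Multiplying separately recorded count rates \cite{Kothe,SSB} draws the curve much faster, but the product is not the probability of a frequent event.) By Eq.~(\ref{explicit}), our receiver reaches $\eta=0.99$ with $5.1\times10^9$ photons, or 1.6~nJ at 633~nm. The same pulse suffices for the rectangle and saw curves of \cite{SSB}, scaled to unit height and paired with their complements. The lower bound in Eq.~(\ref{explicit}) is only $1.3\times10^4$ photons in this case. We have not optimized the constants, and their best values remain open.

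These results concern ideal components. A known loss, including a known detector efficiency, is compensated by a brighter pulse. Dark counts, finite polarizer extinction, and setting errors make the synthesis approximate. The counters must also resolve photon number. A unit has $O(N\ln 2N)$ arms, but since their counts are independent, they can be realized one after another with a single counter while $\phi$ is held fixed.

The restriction to two modes is essential. Let the second and third of three modes acquire phases $\phi_1$ and $\phi_2$. The state $(\ket{2,0,0}+\ket{0,1,1})/\sqrt2$, projected onto $(\ket{2,0,0}-\ket{0,1,1})/\sqrt2$, gives the pattern
\begin{equation}
f(\phi_1,\phi_2)=\sin^2[(\phi_1+\phi_2)/2].
\label{three}
\end{equation}
No feed-forward receiver obtains this pattern from $\ket{\alpha,\alpha e^{i\phi_1},\alpha e^{i\phi_2}}$ with nonzero efficiency, however bright the light (see Supplementary Material).

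For two modes, then, a high success probability is by itself no more a quantum signature than shape or visibility. The distinction lies in the number of photons sent through the phase shifter. What quantum light does with $N$ photons, coherent light does exactly with of order $N^2$, and in the worst case it needs that many. This is the same factor that separates the Heisenberg limit from the shot-noise limit in phase estimation.

\section*{Supplementary material}

\subsection{Methods}

Here we give the rule behind Eq.~(\ref{gate}), dropping the index $j$. Since $|z|\le1<r$, we have $|1-z|\le d$ and $|{\rm Im}\,z|\le d$. Therefore
\begin{equation}
\lambda(0)\le1,\qquad a^2\le2\beta,\qquad a^2+b^2\le\beta^2 .
\label{ab}
\end{equation}
The root arm costs $2(1+|z|^2)/d^2\le2\beta$ photons and the guard arm costs $8\beta$.

To the count of the root arm we add an artificial, computer-generated Poisson count of mean $1-\lambda(0)$. The sum $\kappa$ is Poissonian with mean $1+x$. Let $l$ be the count of the guard arm. The verdict is reached as follows.

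(i) If $l=0$ and $\kappa=1$, it is ``pass'' if the single count is real and ``block'' if it is artificial.

(ii) If $l=0$ and $\kappa\ne1$, it is ``undecided.''

(iii) If $l\ge1$, it is ``block'' with probability $B_{\kappa l}/e$ and ``undecided'' otherwise.

Here $B_{\kappa l}=1$ for $l\ge3$, while
\begin{eqnarray}
B_{\kappa1}&=&1+\frac{a^2H_\kappa+bJ_\kappa}{2\beta},\\
B_{\kappa2}&=&1-\frac{(a^2+b^2)H_\kappa}{8\beta^2},
\end{eqnarray}
with
\begin{equation}
H_\kappa=\int_0^1te^t(1-t)^\kappa dt,\quad J_\kappa=\kappa H_{\kappa-1}-H_\kappa ,
\end{equation}
and $J_0=-H_0$.

To see that (iii) is well defined, note that $0\le H_\kappa\le H_0=1$. Also, $\kappa H_{\kappa-1}$ equals 1 for $\kappa=1$ and is at most $e/(\kappa+1)<1$ for $\kappa\ge2$. Hence $|J_\kappa|\le1$, and Eq.~(\ref{ab}) gives $1/2\le B_{\kappa l}\le5/2<e$.

A pass requires one real count, no artificial count, and no guard count. This has probability $\lambda e^{-1-x-4\beta v}$, which is the first line of Eq.~(\ref{gate}). For the second line we use the Poisson averages $\av{(1-t)^\kappa}=e^{-t(1+x)}$ and $\av{\kappa H_{\kappa-1}}=(1+x)\av{H_\kappa}$. They give
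\begin{equation}
\av{H_\kappa}=h\equiv\int_0^1te^{-tx}dt,\qquad \av{J_\kappa}=xh .
\end{equation}
The guard counts $l=0,1,2$ have probabilities $E$, $4\beta vE$, and $8\beta^2v^2E$, where $E=e^{-4\beta v}$. The probability $P_{\rm d}$ of a pass or a block is thus given by
\begin{equation}
\begin{split}
eP_{\rm d}={}&E(1+x)e^{-x}+1-E\\
&+Eh\left[2a^2v+2bxv-(a^2+b^2)v^2\right].
\end{split}
\end{equation}
By Eq.~(\ref{xab}), $(x-bv)^2=a^2\sin^2u=a^2(2v-v^2)$, so the square bracket equals $x^2$. Integration by parts gives $x^2h=1-(1+x)e^{-x}$. Therefore $eP_{\rm d}=1$ for every $\phi$.

\subsection{Location of the roots}

We now prove Eq.~(\ref{roots}). The maximum principle, applied to $p(z)/z^n$, gives $|p(z)|\le|z|^n$ for $|z|\ge1$. Fix $j$ and put $s=1+ed_j$. Since $d_j\ge r-1$, we have $s>r$, and for every root $z_i$
\begin{eqnarray}
|s-z_i|^2-d_i^2&=&(s-r)(s+r-2\,{\rm Re}\,z_i)\nonumber\\
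&\ge&(s-1)^2-(r-1)^2\nonumber\\
&\ge&(e^2-1)d_j^2 .
\end{eqnarray}
The ratio $|s-z_i|/d_i$ is consequently at least $e$ for $i\le j$, and at least 1 for the other roots. Hence
\begin{equation}
e^{j+L-1}=e^j|p(r)|\le|p(s)|\le s^n\le\exp(end_j),
\end{equation}
which is the first inequality.

For the second we use Harnack's gradient estimate: a non-negative harmonic function $G$ on a half-plane obeys $|\nabla G|\le G/\delta$ at distance $\delta$ from the boundary. The function $G(z)=n\ln|z|-\ln|p(z)|$ is non-negative and harmonic for ${\rm Re}\,z>1$, and $G(r)\le n\ln r\le n(r-1)$. Thus $|\nabla G(r)|\le n$. The derivative of $G$ at $r$ in the imaginary direction is $\sum_j{\rm Im}\,z_j/d_j^2=-\frac12\sum_ja_j$, and the claim follows.

\subsection{Choice of parameters}

Put $S=1$ for feed-forward receivers, $S=N$ for preset receivers, and $\tau=S\Lambda$. Equations (\ref{mainff}) and (\ref{mainpre}) both assert a cost of order $N^2/\ln(1+1/\tau)$. Note that $\tau\ge\Lambda\ge\eta\ge e^{-N}$. By Eqs.~(\ref{unitpre}) and (\ref{unitff}), a unit costs $O(N^2/L)$ photons and has $\eta_0\ge e^{-7L}/S$.

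If $\tau\ge e^{-7}$, we take $R=\lceil e^7\tau\rceil$ units with $L=1$. They all fail with probability at most $e^{-R\eta_0}\le e^{-\Lambda}=1-\eta$. The cost is $O(N^2\tau)$, and $\tau\le1/\ln(1+1/\tau)$.

If $\tau<e^{-7}$, we take one unit with $L=\lfloor\frac17\ln(1/\tau)\rfloor$, which lies between 1 and $N$. Then $\eta_0\ge\tau/S\ge\eta$, and $L\ge\frac1{15}\ln(1+1/\tau)$. This proves the upper bounds in both equations.

\subsection{Lower bounds}

All the lower bounds hold already for the NOON experiment, Eq.~(\ref{noon}). We shall use the elementary inequalities
\begin{equation}
\ln(1+1/\tau)\ge
\begin{cases}
(\ln2)/\tau,&\tau\ge1,\\
\frac12\ln(4/\tau),&\tau<1,
\end{cases}
\label{elementary}
\end{equation}
and $\eta\ge\Lambda/2$ for $\Lambda\le1$.

Consider first a general receiver, with measurement operators $\hat E_+$, $\hat E_-$, and $\hat E_{\rm f}$ for failure. The dark fringes require $\hat E_-\ket{\psi_0}=\hat E_+\ket{\psi_{\pi/N}}=0$. As in unambiguous state discrimination \cite{IDP}, the Cauchy--Schwarz inequality gives
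\begin{equation}
|\langle\psi_0|\psi_{\pi/N}\rangle|=|\bra{\psi_0}\hat E_{\rm f}\ket{\psi_{\pi/N}}|\le1-\eta .
\end{equation}
The left-hand side is $\exp\{-\mu[1-\cos(\pi/2N)]\}$. Hence $\mu\ge8N^2\Lambda/\pi^2$, as stated in Eq.~(\ref{explicit}). This settles Eq.~(\ref{mainff}) for $\Lambda\ge1$.

For $\Lambda<1$ we isolate one Fourier component, as in the theory of modes of asymmetry \cite{MS}. The resulting law is that of \cite{Wildfeuer}, in a form valid for finite $N$. Write $\ket{\psi_\phi}=\sum_le^{-il\phi/2}\ket{\chi_l}$, where $\ket{\chi_l}$ is the component with $n_H-n_V=l$. The weights $p_l=\langle\chi_l|\chi_l\rangle$ satisfy $\sum_lp_le^{\pm sl}=\exp[\mu(\cosh s-1)]$. The operator $\hat E_+-\hat E_-$ has norm at most one and expectation value $\eta\cos N\phi$. Comparing coefficients of $e^{iN\phi}$, we find for any $s>0$
\begin{eqnarray}
\frac\eta2&\le&\sum_l\sqrt{p_l\,p_{l+2N}}\nonumber\\
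&=&e^{-sN}\sum_l\sqrt{p_le^{-sl}}\sqrt{p_{l+2N}e^{s(l+2N)}}\nonumber\\
&\le&\exp[\mu(\cosh s-1)-sN].
\end{eqnarray}
Take $s=(2/N)\ln(2/\eta)$. Since $\eta\ge e^{-N}$, we have $s\le4$ and so $\cosh s-1\le2s^2$. It follows that
\begin{equation}
\mu\ge\frac{N^2}{8\ln(2/\eta)}\ge\frac{N^2}{16\ln(1+1/\Lambda)},
\end{equation}
which completes the proof of Eq.~(\ref{mainff}).

Consider now a preset receiver and fix its settings. Each counter sees a coherent state whose mean photon number is a non-negative sinusoid in $\phi$, and these means sum to at most $\mu$. We ignore counters that are dark at all phases. Let group $j$ consist of the counters that are dark at $\phi_j=2\pi j/N$, with $j$ taken modulo $N$. The groups are disjoint, and group $j$ has total mean $m_j[1-\cos(\phi-\phi_j)]$, where $\sum_jm_j\le\mu$.

A record of counts in which group $j$ is silent has positive probability at $\phi_j$, where $f_-$ vanishes. For almost all settings, the receiver can therefore report ``$-$'' only if every group has fired. Yet it must report ``$-$'' with probability $\eta$ at each of the phases $\phi_j-\pi/N$. Let $\av{\cdot}$ denote the average over the settings and over a uniformly random $j$, so that $\av{m_j}\le\mu/N$. Looking at group $j$ alone and using Jensen's inequality, we get
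\begin{equation}
1-\eta\ge\av{e^{-\pi^2m_j/(2N^2)}}\ge e^{-\pi^2\mu/(2N^3)} .
\end{equation}
Thus $\mu\ge2N^3\Lambda/\pi^2$, which settles Eq.~(\ref{mainpre}) for $\tau=N\Lambda\ge1$.

For $\tau<1$, let $K=\lceil\ln(1/\tau)\rceil$, so that $1\le K\le N$. The dark phases of the groups $j,\ldots,j+K-1$ lie within $2\pi K/N$ of $\phi_j-\pi/N$. At that phase, the arithmetic mean of their $K$ mean counts is at most
\begin{equation}
X=\frac{2\pi^2K}{N^2}\sum_{i=j}^{j+K-1}m_i\le X_0\equiv\frac{2\pi^2K\mu}{N^2}.
\end{equation}
The probability that they all fire is at most the product of their mean counts, and hence at most $X^K$. Since $\av X\le(K/N)X_0$,
\begin{equation}
\eta\le\av{X^K}\le\frac KN X_0^K .
\end{equation}
Now $N\eta\ge\tau/2\ge e^{-K}/2$ and $2K\le2^K$, so $X_0\ge1/(2e)$. By Eq.~(\ref{elementary}), $K\le2\ln(1+1/\tau)$. We conclude that
\begin{equation}
\mu\ge\frac{N^2}{8e\pi^2\ln(1+1/\tau)},
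\end{equation}
which completes the proof of Eq.~(\ref{mainpre}).

\subsection{Three modes}

Suppose that a feed-forward receiver accepts with probability $\eta f$, where $f$ is given by Eq.~(\ref{three}). Fix all of its random numbers. There are countably many records of counts, and each record determines the settings used along the way. Its probability is therefore a finite product of Poisson weights with means of the form $|c_0+c_1e^{i\phi_1}+c_2e^{i\phi_2}|^2$. On the line $\phi_2=-\phi_1$, such a mean has at most two zeros per period unless $c_0=c_1=c_2=0$. Each record is thus either impossible at all phases, or has a positive average probability on this line. Since $f$ vanishes on the line, for almost all values of the random numbers only impossible records are accepted. Hence $\eta=0$.

\end{document}
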